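\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{repthm}[1]{\par\medskip\noindent\textbf{#1.}\ }{\par\medskip}

\newcommand{\bN}{\mathbb N}\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}\newcommand{\bT}{\mathbb T}\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathscr C}\newcommand{\cD}{\mathscr D}\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}\newcommand{\cJ}{\mathscr J}\newcommand{\cQ}{\mathscr Q}
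\newcommand{\cR}{\mathscr R}\newcommand{\cS}{\mathscr S}
\newcommand{\op}{\mathrm{op}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sus}{\Sigma^\infty_+}
\newcommand{\pto}{\rightharpoonup}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sk}{Sk}\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Exit}{Exit}\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title{Stable Dold--Kan correspondences for crossed simplicial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lurie's stable Dold--Kan correspondence identifies simplicial objects of a stable $\infty$-category with filtered objects.
We extend it to every crossed simplicial group.
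The poset $\bN$ is replaced by an explicit direct $\infty$-category of partial surjections, whose mapping spaces are homological skeleta of the associated topological group.
We show that it can be replaced by a Milnor join precisely when the crossed simplicial group has dimension at most one.
This gives a Dwyer--Kan theorem over the sphere spectrum: a cyclic spectrum is the same as a filtered spectrum with circle action whose $n$-th quotient is exhibited as induced from the cyclic group of order $n+1$.
Geometrically, cyclic objects are the constructible sheaves on the weighted projective stack $\bP(1,2,3,\dots)$, and cyclic modules are the perverse sheaves among them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem of Dold and Kan \cite{Dol58,Kan58} replaces a simplicial module by a chain complex.
In a stable $\infty$-category $\cC$, filtrations take over the role of chain complexes.
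Lurie \cite[Theorem~1.2.4.1]{HA} proves that passing to skeleta is an equivalence
\[ \Fun(\Delta^\op,\cC)\simeq\Fun(\bN,\cC). \]

The linear theorem has been extended to crossed simplicial groups.
Dwyer and Kan \cite{DK85} normalize cyclic modules.
Warg \cite{War26} attaches a Morita equivalent normalized linear category to every crossed simplicial group, computes the ranks of its hom-modules, and gives presentations for the cyclic family.
Outside of that family the normalized category has remained implicit.

Walde \cite{Wal22} proves homotopy coherent theorems of Dold--Kan type, and Li \cite{Li26} gives criteria for generalized Reedy categories.
These frameworks rest on splittings or projectivity properties which already fail for Connes' cyclic category $\Lambda$.
In another direction, the simplicial, duplicial and paracyclic correspondences have been categorified \cite{Dyc21,Hei23,Par26}.
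We know of no analog of Lurie's theorem for cyclic spectra, or for the symmetric, hyperoctahedral and braid categories.
In this article we prove one for all crossed simplicial groups at once.

\subsection{Main results}
Let $\Delta G$ be a crossed simplicial group with automorphism groups $G_n$ and underlying simplicial set $G$.
A \emph{partial surjection} $n\pto m$ is a nonempty subset $T\subseteq[n]$ together with a morphism $T\to m$ of $\Delta G$ which is surjective on vertices.
Ordered by restriction, these form a poset $Q(m,n)$.
It is empty for $m>n$ and equals $G_n$ for $m=n$.
The classifying spaces $|Q(m,n)|$ are the mapping spaces of an $\infty$-category $\cQ_G$ with objects $n\in\bN$.
For $\Delta$ itself this is the poset $\bN$.

\begin{repthm}{Theorem~\ref{thm:main} (Stable Dold--Kan correspondence)}
For every crossed simplicial group $\Delta G$ and every stable $\infty$-category $\cC$, the skeleta $\sk_nX$ of the underlying simplicial object assemble into an equivalence
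\[ \Sk\colon\Fun((\Delta G)^\op,\cC)\xrightarrow{\ \sim\ }\Fun(\cQ_G,\cC). \]
\end{repthm}

We prove this for a larger class of \emph{polytopal} categories, which also contains nonempty finite sets and cubes with symmetries.
Next we analyze the mapping spaces.

\begin{repthm}{Theorems~\ref{thm:homology} and~\ref{thm:join}}
For $m\le n$ the space $|Q(m,n)|$ is a cell complex of dimension $n-m$.
There is a map $|Q(m,n)|\to|G|$ which is bijective on $H_i$ for $i<n-m$ and surjective for $i=n-m$.
These maps are homology isomorphisms for all $m<n$ if and only if $\dim G\le1$.
In that case $\cQ_G$ may be replaced by an $\infty$-category $\cJ_G$ with
\[ \cJ_G(n,n)=G_n\qquad\text{and}\qquad\cJ_G(m,n)\simeq|G|\quad(m<n). \]
\end{repthm}

By \cite{War26}, dimension one is also the condition for $\Delta G$ to be self-dual.
For the cyclic category, Corollary~\ref{cor:induced} turns the theorem into an equivalence
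\[ \Fun(\Lambda^\op,\cC)\simeq\Fun(\bN,\cC^{B\bT})\times_{\prod_n\cC^{B\bT}}\prod_{n\ge0}\cC^{BC_{n+1}}, \]
where $\bT$ is the circle group and the two maps are the associated graded and induction.

Our last main result is geometric.
Stratify the weighted projective stack $\bP(1,2,\dots,n+1)$ by the position of the first nonzero coordinate.

\begin{repthm}{Theorem~\ref{thm:sheaves}}
For a compactly generated stable $\infty$-category $\cC$ there are compatible equivalences
\[ \Fun(\Lambda_{\le n},\cC)\simeq\Cons(\bP(1,2,\dots,n+1);\cC) \]
with constructible sheaves.
Over any ring $k$, functors from $\Lambda_{\le n}$ to $k$-modules correspond to perverse sheaves.
\end{repthm}

This refines Connes' equivalence $|\Lambda|\simeq\bC P^\infty$ \cite{Con83} from locally constant diagrams to all diagrams.
In Section~\ref{sec:edgewise} we show that, up to induced objects, edgewise subdivision becomes restriction to a fixed locus.

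Several ideas have precedents.
Theorem~\ref{thm:main} is a Koszul duality in the direction of the face maps, carried out on the level of spaces.
Linear dualities of this kind are due to Sam and Snowden \cite{SS16} for finite sets and injections, and to Powell \cite{Pow25} for the PROPs of certain operads.
Special cases of the spaces $|Q(m,n)|$ are the complexes of injective words \cite{Far79} and Hom complexes of complete graphs \cite{BK06}.
Perverse sheaves along a linear flag were related to spherical complexes by Christ, Dyckerhoff and Walde \cite{CDW24}, so the abelian paracyclic case of Theorem~\ref{thm:sheaves} should be regarded as expected.
See also \cite{DHS26}.

\section{Preliminaries}

\subsection{Stable envelopes}
We use $\infty$-categories as in \cite{HTT,HA}.
We write $\cS$ for spaces, $\Sp$ for spectra and $\map$ for mapping spectra.
The classifying space of $\cD$ is $|\cD|$, and $\cD$ is \emph{contractible} if $|\cD|$ is.
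Throughout, $\cC$ is a stable $\infty$-category, and $\cC^K=\Fun(K,\cC)$ for a space $K$.

\begin{definition}
The \emph{stable envelope} $\St(\cD)$ of a small $\infty$-category $\cD$ is the smallest full stable subcategory of $\Fun(\cD^\op,\Sp)$ which contains all $\sus\cD(-,d)$.
\end{definition}

\begin{lemma}\label{lem:morita}
Let $\cD$ and $\cE$ be small $\infty$-categories.
\begin{enumerate}
\item Every functor $X\colon\cE\to\cC$ extends to an exact functor $\widehat X\colon\St(\cE)\to\cC$, and $X\mapsto\widehat X$ is an equivalence onto the exact functors.
\item Let $b\colon\cD\to\St(\cE)$ be a functor whose values generate $\St(\cE)$ as a stable subcategory.
If all maps $\sus\cD(d,d')\to\map(b_d,b_{d'})$ are equivalences, then $X\mapsto\widehat X\circ b$ is an equivalence $\Fun(\cE,\cC)\to\Fun(\cD,\cC)$.
\item Restriction along an essentially surjective functor $\phi\colon\cD\to\cE$ is an equivalence $\Fun(\cE,\cC)\to\Fun(\cD,\cC)$ for all stable $\cC$ if and only if $\phi$ induces isomorphisms on the integral homology of all mapping spaces.
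\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging the universe, we may assume that $\cC$ is small.
We have $\Fun(\cE^\op,\Sp)=\Ind\St(\cE)$, and colimit-preserving functors from it to $\Ind\cC$ are the same as functors $\cE\to\Ind\cC$.
An exact functor $\St(\cE)\to\Ind\cC$ lands in $\cC$ if and only if it sends the generators there.
This proves (1).

In (2), the exact extension $\St(\cD)\to\St(\cE)$ of $b$ is an equivalence on mapping spectra between generators.
Hence it is fully faithful.
Its image is a stable subcategory containing the $b_d$, so it is an equivalence.

Sufficiency in (3) is a special case of (2).
For necessity take $\cC=\Sp$.
The left adjoint of restriction is then an equivalence, and it carries $\sus\cD(d,-)$ to $\sus\cE(\phi d,-)$.
\end{proof}

\subsection{Simplicial objects}
Let $\cF_n$ be the poset of nonempty subsets of $[n]$, with its evident functor to $\Delta_{\le n}$.
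The following facts are contained in \cite[Section~1.2.4]{HA}, see in particular Remark~1.2.4.3 and Lemma~1.2.4.17 there.

\begin{proposition}\label{prop:skeleta}
Let $X$ be a simplicial object of $\cC$. Then
\[ \sk_nX:=\colim_{\Delta_{\le n}^\op}X\simeq\colim_{\cF_n^\op}X . \]
The cofiber of $\sk_{n-1}X\to\sk_nX$ is $\Sigma^nN_n$, where $N_n$ is the normalized summand of $X_n$.
The object $X_n$ is the direct sum of the $N_r$ over all surjections $[n]\to[r]$ in $\Delta$.
\end{proposition}

In particular, for a pointed simplicial set $Z$, the spectrum $\sk_n\Sigma^\infty Z$ is the suspension spectrum of the usual skeleton $|\sk_nZ|$.
The dual construction for cosimplicial objects is denoted by $\Tot_n$.

\subsection{Polytopal categories}
Polytopes are convex and nonempty.
Faces are nonempty, and the polytope itself counts as a face.

\begin{definition}\label{def:polytopal}
A \emph{polytopal category} is a small category $\cR$ together with a functor $r\mapsto\Pi_r$ to polytopes and affine maps, subject to two conditions.
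\begin{enumerate}
\item The image of every morphism $r\to s$ is a face of $\Pi_s$.
\item For every face $S$ of $\Pi_r$ there is a morphism $\iota_S\colon r_S\to r$ which maps $\Pi_{r_S}$ isomorphically onto $S$, and through which every morphism to $r$ with image in $S$ factors uniquely.
\end{enumerate}
We choose the $\iota_S$ once and for all, with $\iota_{\Pi_r}=\mathrm{id}$, and abbreviate $r_S$ to $S$.
The faces of $\Pi_r$ form a poset $\cF_r$, and (2) makes $S\mapsto r_S$ a functor $\cF_r\to\cR$.
\end{definition}

\begin{example}
The category $\Delta$ and the category of nonempty finite sets are polytopal, with $\Pi_n$ the $n$-simplex.
So is the category of cubes generated by faces and projections, to which one may add permutations and reflections of the coordinates.
Crossed simplicial groups are treated in Section~\ref{sec:crossed}.
The full subcategory of a polytopal category on the objects of dimension at most $n$ is again polytopal.
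\end{example}

\begin{lemma}\label{lem:antistar}
If $I$ is a proper face of a polytope $\Pi$, then the poset $A$ of faces disjoint from $I$ is contractible.
\end{lemma}

\begin{proof}
For a simplex, $A$ has a maximum.
In general we use induction on $\dim\Pi$.
Let $A'\supseteq A$ be the poset of proper faces not contained in $I$.
Then $|A'|\simeq\partial\Pi\setminus I$.
Radial projection identifies this space with the complement of a closed convex subset of an open hemisphere, so it is contractible.
For $S\in A'$, the poset $\{S'\in A:S'\subseteq S\}$ has a maximum if $S\cap I=\varnothing$.
Otherwise it is contractible by induction, since $S\cap I$ is a proper face of $S$.
Quillen's Theorem~A gives $|A|\simeq|A'|$.
\end{proof}

\section{The stable Dold--Kan correspondence}

Throughout this section $\cR$ is a polytopal category.

\subsection{Partial surjections}

\begin{definition}
A \emph{partial map} $r\pto s$ is a pair $(T,f)$ consisting of a face $T\in\cF_r$ and a morphism $f\colon T\to s$.
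It is a \emph{partial surjection} if the image of $f$ is $\Pi_s$.
We order partial maps by restriction to smaller faces and write
\[ Q(s,r)\subseteq P(r,s) \]
for the posets of partial surjections and of all partial maps $r\pto s$.
\end{definition}

Let $(T,f)\colon r\pto s$ be a partial surjection and let $(U,g)\colon s\pto t$ be a partial map.
Then $f^{-1}(U)$ is a face, and $f$ restricts to a unique morphism $f'\colon f^{-1}(U)\to U$, which is again surjective.
We define the composite to be $(f^{-1}(U),g\circ f')$.
Composition is monotone in both variables and preserves surjectivity.
It is associative by the uniqueness in Definition~\ref{def:polytopal}(2).
Hence the posets $Q(s,r)$ are the hom-objects of a category enriched in posets.

\begin{definition}
We denote by $\cQ_\cR$ the associated $\infty$-category.
It has the objects of $\cR$, and $\cQ_\cR(s,r)=|Q(s,r)|$.
\end{definition}

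Note that a partial surjection $r\pto s$ is a morphism from $s$ to $r$ in $\cQ_\cR$.

\begin{construction}\label{con:beta}
Partial surjections act on the posets $P(r,s)$ by precomposition, and morphisms of $\cR$ act by postcomposition.
Both actions are strict and they commute.
Passing to classifying spaces gives a functor
\[ \beta\colon\cQ_\cR\to\Fun(\cR,\cS),\qquad\beta_r(s)=|P(r,s)|. \]
The poset $P(r,s)$ is the comma category of $\cF_r\to\cR$ over $s$.
So $\beta_r$ is the left Kan extension along $\cF_r\to\cR$ of the constant functor with value a point.
This means that
\begin{equation}\label{eq:beta}
\beta_r\simeq\colim_{T\in\cF_r^\op}\cR(T,-)\qquad\text{and}\qquad\Map(\beta_r,W)\simeq\lim_{S\in\cF_r}W(S).
\end{equation}
The unit of the Kan extension is given by the maps of comma categories $\cF_S\to P(r,S)$, which send a face $S'\subseteq S$ to its inclusion into $S$.

Put $b_r=\sus\beta_r$.
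This is a finite colimit of the objects $h_T=\sus\cR(T,-)$, so it lies in $\St(\cR^\op)$.
For $X\colon\cR^\op\to\cC$ we define $\Sk X=\widehat X\circ b$. Thus
\[ (\Sk X)(r)=\colim_{T\in\cF_r^\op}X(T). \]
\end{construction}

\subsection{The correspondence}
The following computation is the heart of the matter.

\begin{proposition}\label{prop:key}
The map $\sus|Q(s,r)|\to\map(b_s,b_r)$ is an equivalence for all $r$ and $s$.
\end{proposition}

\begin{proof}
Write $Q=Q(s,r)$ and $P=P(r,s)$.
For $S\in\cF_s$, let $P_S\subseteq P$ consist of the partial maps with image in $S$.
Then $P_S\cong P(r,S)$, and \eqref{eq:beta} gives $\map(b_s,b_r)\simeq\lim_S\sus|P_S|$.
Composing the unit of the Kan extension with the action of $Q$, we obtain maps of posets
\[ c_S\colon Q\times\cF_S\to P_S,\qquad(e,S')\mapsto e|_{e^{-1}(S')}, \]
which are strictly natural in $S$.
All $\cF_S$ are contractible, including $\cF_s$.
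Therefore the map in question is
\begin{equation}\label{eq:c}
\sus|Q|\simeq\lim_{S\in\cF_s}\sus|Q\times\cF_S|\xrightarrow{\ c\ }\lim_{S\in\cF_s}\sus|P_S|.
\end{equation}

We now work locally on $P$.
For a subposet $U\subseteq P$ and $p\in P$, put $U_{\le p}=\{u\in U:u\le p\}$. Then
\[ \colim_{p\in P}|U_{\le p}|\simeq|\{(u,p):u\le p\}|\simeq|U|, \]
because the projection $(u,p)\mapsto u$ has the left adjoint $u\mapsto(u,u)$.
Since $c_S(e,S')\le e$, the map $c_S$ restricts to $Q_{\le p}\times\cF_S\to(P_S)_{\le p}$, naturally in $p$ and $S$.
Finite limits of spectra commute with colimits.
Hence \eqref{eq:c} is the colimit over $p\in P$ of the maps
\[ c_p\colon\lim_{S\in\cF_s}\sus|Q_{\le p}\times\cF_S|\to\lim_{S\in\cF_s}\sus|(P_S)_{\le p}|, \]
and it suffices to show that every $c_p$ is an equivalence.

Let $I$ be the image of $p$.
The poset $(P_S)_{\le p}$ is empty if $S\cap I=\varnothing$.
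Otherwise it has the maximum $p|_{p^{-1}(S)}$.

Suppose that $p$ is surjective.
Then $Q_{\le p}$ has the maximum $p$.
All posets occurring in $c_p$ are contractible, so $c_p$ is an equivalence.

Suppose that $p$ is not surjective.
Then $Q_{\le p}$ is empty and the source of $c_p$ vanishes.
Let $A\subseteq\cF_s$ be the downward closed subposet of faces disjoint from $I$.
The diagram $S\mapsto\sus|(P_S)_{\le p}|$ is the fiber of the map from the constant diagram $\bS$ to the right Kan extension of $\bS|_A$.
Its limit is therefore the fiber of $\lim_{\cF_s}\bS\to\lim_A\bS$.
Both posets are contractible by Lemma~\ref{lem:antistar}, so the target of $c_p$ vanishes as well.
\end{proof}

\begin{theorem}[Stable Dold--Kan correspondence]\label{thm:main}
For every polytopal category $\cR$ and every stable $\infty$-category $\cC$, the functor
\[ \Sk\colon\Fun(\cR^\op,\cC)\to\Fun(\cQ_\cR,\cC) \]
is an equivalence.
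Dually, $(\Tot X)(r)=\lim_{T\in\cF_r}X(T)$ defines an equivalence $\Fun(\cR,\cC)\simeq\Fun(\cQ_\cR^\op,\cC)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:morita}(2) and Proposition~\ref{prop:key}, it remains to show that the $b_r$ generate $\St(\cR^\op)$.
Let $d=\dim\Pi_r$ and let $\partial\subseteq\cF_r$ be the poset of proper faces, so that $|\partial|\simeq S^{d-1}$.
The poset $\cF_r^\op$ is the cone on $\partial^\op$.
Hence $b_r$ is the pushout of
\[ h_r\longleftarrow|\partial|\otimes h_r\longrightarrow\colim_{T\in\partial^\op}h_T, \]
and there is a cofiber sequence $\colim_{\partial^\op}h_T\to b_r\to\Sigma^dh_r$.
By induction on $d$, every $h_r$ lies in the stable subcategory generated by the values of $b$.
The second statement is the first one for $\cC^\op$.
\end{proof}

\begin{example}[The classical case]
For $\cR=\Delta$, the poset $Q(m,n)$ consists of the tuples $T_0<\dots<T_m$ of nonempty subsets of $[n]$.
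Let $m\le n$.
The inequalities $T_0\subseteq T_0\cup\{0\}\supseteq\{0\}$ deform $Q(m,n)$ onto the subposet where $T_0=\{0\}$.
This is a point for $m=0$ and a copy of $Q(m-1,n-1)$ otherwise.
Hence $\cQ_\Delta\simeq\bN$, and we recover Lurie's theorem.
\end{example}

\begin{example}[Finite sets]
For nonempty finite sets, $Q(m,n)$ consists of the $(m+1)$-tuples of disjoint nonempty subsets of $[n]$.
So the mapping spaces of $\cQ_\cR$ are the Hom complexes $\mathrm{Hom}(K_{m+1},K_{n+1})$ of complete graphs \cite{BK06}.
\end{example}

\section{Crossed simplicial groups}\label{sec:crossed}

\subsection{Preliminaries}
A \emph{crossed simplicial group} is a category $\Delta G$ containing $\Delta$ as a wide subcategory, in which every morphism has a unique \emph{normal form} $\phi\circ g$ with $\phi\in\Delta$ and $g$ an automorphism \cite{FL91}.
We put $G_n=\Aut(n)$.
The simplicial set $G$ is the restriction of $\Delta G(-,0)$ to $\Delta$, and $\dim G$ is the supremum of the degrees of its nondegenerate simplices.
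No finiteness assumption is made on the groups $G_n$.

By the normal form, $\Delta G(0,n)/G_0=[n]$.
Thus $\Delta G$ acts on the vertices of the standard simplices, and $\phi\circ g$ has the same image as $\phi$.
The injections of $\Delta$ satisfy Definition~\ref{def:polytopal}(2), again by the normal form.
So $\Delta G$ is polytopal, and we write $\cQ_G=\cQ_{\Delta G}$.
By Proposition~\ref{prop:skeleta}, $(\Sk X)(n)$ is the skeleton $\sk_nX$ of the underlying simplicial object.

The poset $Q(m,n)$ is empty for $m>n$, and $Q(n,n)=G_n$.
The elements below a partial surjection $(T,f)$ form the face poset of the product of the simplices spanned by the fibers of $f$.
Therefore $Q(m,n)$ is the face poset of a regular cell complex of dimension $n-m$.
If the groups are finite, the number of $i$-cells is
\begin{equation}\label{eq:cells}
\binom{n+1}{m+i+1}\binom{m+i}{m}\,|G_{m+i}|.
\end{equation}

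We need one theorem of Fiedorowicz and Loday \cite[Section~5]{FL91}.
There are homeomorphisms
\begin{equation}\label{eq:FL}
|\Delta G(-,m)|\cong|G|\times|\Delta^m|,
\end{equation}
natural for the morphisms of $\Delta$, where the left side is the realization of the underlying simplicial set.
It follows that every morphism of $\Delta G$ induces a homotopy equivalence between these spaces, and that $\dim\Delta G(-,m)\le m+\dim G$.

The next statement relates Theorem~\ref{thm:main} to the linear theory.
Let $k$ be a ring with derived $\infty$-category $D(k)$.
The identity of the face $[n-1]\subseteq[n]$ is a morphism $n-1\to n$ of $\cQ_G$.
It induces the usual map $\sk_{n-1}X\to\sk_nX$.

\begin{corollary}
The category of functors from $(\Delta G)^\op$ to $k$-modules is equivalent to the full subcategory of those $F\colon\cQ_G\to D(k)$ for which the cofiber of $F(n-1)\to F(n)$ is concentrated in homological degree $n$ for all $n$, where $F(-1)=0$.
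For $F=\Sk X$, the homology of this cofiber is $X_n$ modulo degeneracies.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:skeleta}, all $X_n$ are discrete if and only if all $N_n$ are.
\end{proof}

Thus the normalized modules of \cite{War26} are the graded pieces of $\Sk X$.

\subsection{Structure of the mapping spaces}
Put $K=|\Delta G|$.

\begin{construction}\label{con:q}
The functors $\Delta G\to\cS$ which invert all morphisms form the subcategory $\cS^K$.
Let $\ell\colon\Fun(\Delta G,\cS)\to\cS^K$ be the left adjoint of its inclusion.
It sends $\Delta G(i,-)$ to $K(i,-)$, and all maps between such objects are equivalences.
Hence a colimit of corepresentable functors over a contractible category is sent to a corepresentable functor.
By \eqref{eq:beta} this applies to $\beta_n$.
So $\ell\circ\beta$ defines a functor
\[ q\colon\cQ_G\to K^\op\simeq K. \]
The map $\Delta G(n,-)\to\beta_n$ is $G_n$-equivariant and is inverted by $\ell$.
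Therefore $q$ restricts at the object $n$ to the canonical map $i_n\colon BG_n\to K$.

Now consider
\[ R=\colim_{i\in\Delta^\op}\Delta G(i,-),\qquad R(m)=|\Delta G(-,m)|. \]
The map $\beta_n\to R$ induced by $\cF_n\to\Delta$ is inverted by $\ell$, since $\cF_n$ and $\Delta$ are contractible.
By \eqref{eq:FL}, $R$ lies in $\cS^K$.
Hence $\beta_n\to R$ is the unit of $\ell$, and
\[ K(qm,qn)\simeq\Map(\beta_m,R)\simeq\lim_{S\in\cF_m}R(S)\simeq|G|. \]
\end{construction}

Let $Z_m$ be the pointed simplicial set obtained from $\Delta G(-,m)$ by collapsing the nonsurjective morphisms.
In particular, $Z_0$ is $G$ with a disjoint base point.

\begin{theorem}\label{thm:homology}
For $m\le n$, the map $\sus|Q(m,n)|\to\sus|G|$ induced by $q$ is equivalent to
\[ \Sigma^{-m}\Sigma^\infty|\sk_nZ_m|\to\Sigma^{-m}\Sigma^\infty|Z_m|. \]
In particular, $H_i(|Q(m,n)|)\to H_i(|G|)$ is bijective for $i<n-m$ and surjective for $i=n-m$.
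\end{theorem}

\begin{proof}
The diagram $R|_{\cF_m}$ consists of equivalences and $\cF_m$ is contractible.
So the map $\sus\lim_SR(S)\to\lim_S\sus R(S)$ is an equivalence.
Together with Proposition~\ref{prop:key}, this identifies the map in question with
\[ \lim_{S\in\cF_m}\sus\beta_n(S)\to\lim_{S\in\cF_m}\sus R(S). \]
For fixed $S$, this is the map from the $n$-skeleton to the realization of the simplicial spectrum $\sus\Delta G(-,S)$.
Both constructions commute with finite limits.
It therefore suffices to show that
\[ \lim_{S\in\cF_m}\sus\Delta G(-,S)\simeq\Sigma^{-m}\Sigma^\infty Z_m. \]
Extend the diagram to an $(m+1)$-cube by placing $0$ at $S=\varnothing$.
The limit is the suspension of the total fiber, hence the $m$-fold desuspension of the total cofiber.
In simplicial degree $i$ the cube is a sum, indexed by $f\in\Delta G(i,m)$, of the cubes with value $\bS$ where $S$ contains the image of $f$ and value $0$ elsewhere.
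Such a cube has total cofiber $\bS$ if $f$ is surjective, and $0$ otherwise.
So the natural map from the total cofiber to $\Sigma^\infty Z_m$ is an equivalence.
\end{proof}

\begin{example}[The symmetric category]
A morphism of $\Delta S$ is a map of sets with a total order on each fiber.
So $Q(m,n)$ consists of the $(m+1)$-tuples of disjoint nonempty injective words in the alphabet $[n]$.
The space $|S|$ is contractible \cite{FL91}.
Hence the reduced homology of $|Q(m,n)|$ is free and concentrated in degree $n-m$, and its rank is determined by \eqref{eq:cells}.
For $m=0$ this is Farmer's theorem \cite{Far79}.
\end{example}

\subsection{Classification of the join models}

\begin{construction}
The \emph{join} $Y_0\star Y_1\star\cdots$ of a sequence of spaces is the $\infty$-category over $\bN$ with fibers $Y_n$ and with contractible mapping spaces from points of $Y_m$ to points of $Y_n$ for $m<n$.
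An $\infty$-category $\cD$ over $\bN$ whose fibers are spaces has a natural functor to the join of its fibers.
It restricts a simplex of $\cD$ to the faces lying over the individual integers.

An $\infty$-category over the space $K$ is the same as a $K$-indexed diagram of $\infty$-categories, so this construction can be applied fiberwise over $K$.
Let $Y_n(x)$ be the fiber of $i_n\colon BG_n\to K$ over $x$, and define the \emph{Milnor join}
\[ \cJ_G=\colim_{x\in K}\ \bigl(Y_0(x)\star Y_1(x)\star\cdots\bigr). \]
Its objects are the $n\in\bN$.
We have $\cJ_G(n,n)=G_n$ and $\cJ_G(m,n)=K(qm,qn)\simeq|G|$ for $m<n$, and there are no other morphisms.
The functor $\cQ_G\to\bN\times K$ given by the degree and by $q$ induces a functor
\[ j\colon\cQ_G\to\cJ_G. \]
It is the identity on the groups $G_n$, and it is given by $q$ on the remaining mapping spaces.
\end{construction}

\begin{theorem}\label{thm:join}
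The following are equivalent for a crossed simplicial group $\Delta G$.
\begin{enumerate}
\item We have $\dim G\le1$.
\item The maps $|Q(m,n)|\to|G|$ are homology isomorphisms for all $m<n$.
\item Restriction along $j$ is an equivalence $\Fun(\cJ_G,\cC)\to\Fun(\cQ_G,\cC)$ for every stable $\cC$.
\end{enumerate}
If they hold, then $\Fun((\Delta G)^\op,\cC)\simeq\Fun(\cJ_G,\cC)$.
The same is true for the full subcategories on the objects $0,\dots,n$, compatibly with restriction.
\end{theorem}

\begin{proof}
Suppose (1) holds.
Then $\dim Z_m\le m+1$ by \eqref{eq:FL}.
So $\sk_nZ_m=Z_m$ for $n>m$, and Theorem~\ref{thm:homology} gives (2).

Suppose (2) holds and take $m=0$.
Then $\sk_nG\to G$ is a homology isomorphism for all $n\ge1$, and hence so is $\sk_nG\to\sk_{n+1}G$.
The relative homology of this pair is free on the nondegenerate $(n+1)$-simplices.
This gives (1).

Conditions (2) and (3) are equivalent by Lemma~\ref{lem:morita}(3).
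The last assertions follow from that lemma and Theorem~\ref{thm:main}, both of which also apply to the truncated categories.
\end{proof}

\begin{lemma}\label{lem:circles}
The spaces $Y_n(x)$ are contractible if $\dim G=0$, and they are circles if $\dim G=1$.
\end{lemma}

\begin{proof}
The space $Y_n(x)$ is the homotopy quotient of $K(qn,x)\simeq|G|$ by $G_n$.
If $\dim G=0$, then $|G|$ is discrete and $\sk_nZ_n=Z_n$.
By Theorem~\ref{thm:homology}, the orbit map $G_n\to|G|$ is then a bijection, which proves the first claim.

Let $\dim G=1$.
Since $|G|$ is both a graph and a loop space, its components are homotopy equivalent to points or circles.
The $G_n$-equivariant map $|Q(n,n+1)|\to|G|$ is a homology isomorphism from a graph, so it is a homotopy equivalence.
The group $G_n$ acts freely on the cells.
Hence $Y_n(x)$ is equivalent to the quotient graph $\Gamma$.
Its vertices are the $n+2$ facets of $[n+1]$, and its edges are the $G_n$-orbits of surjections $n+1\to n$.

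By \cite[Section~5]{War26} there is a full morphism $\Delta G\to\Delta H$ onto the cyclic or the dihedral category whose kernel is a constant simplicial group $L$.
The lifts of a surjection of $\Delta H$ have the form $\sigma_i\circ l\circ g$ with fixed $i$ and $g$, where $l$ runs through $L_{n+1}$.
We have $l'\circ\sigma_i=\sigma_i\circ s_i(l')$ for $l'\in L_n$, and the degeneracy $s_i$ is bijective.
So the lifts form a single $L_n$-orbit, and $\Gamma$ is the same for $\Delta G$ and $\Delta H$.

For $\Delta H$ there are $(n+1)|H_{n+1}|/|H_n|=n+2$ edges.
If $n=0$, two edges join the two vertices.
If $n\ge1$, there is one edge for each consecutive pair $\{i,i+1\}$ in $\bZ/(n+2)$.
It identifies $i$ with $i+1$ and joins the facets opposite to these vertices.
In both cases $\Gamma$ is a cycle.
\end{proof}

Consequently, if $\dim G\le1$, then restriction $i_n^*\colon\cC^K\to\cC^{BG_n}$ has a left adjoint $i_{n!}$ for every stable $\cC$.
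We call it \emph{induction}.

\begin{corollary}\label{cor:induced}
If $\dim G\le1$, then
\[ \Fun((\Delta G)^\op,\cC)\simeq\Fun(\bN,\cC^K)\times_{\prod_n\cC^K}\prod_{n\ge0}\cC^{BG_n}. \]
That is, a functor $(\Delta G)^\op\to\cC$ is the same as a sequence $0=E_{-1}\to E_0\to E_1\to\cdots$ in $\cC^K$, together with objects $W_n\in\cC^{BG_n}$ and equivalences $E_n/E_{n-1}\simeq i_{n!}W_n$.
\end{corollary}

\begin{proof}
Write $\cJ=\cJ_G$.
For a functor $F$ on $\cJ_{\le n}$, let $E_n\in\cC^K$ be its left Kan extension along $\cJ_{\le n}\to K$.
The value $E_n(x)$ is the colimit of $F$ over $Y_0(x)\star\cdots\star Y_n(x)$, which is finite by Lemma~\ref{lem:circles}.

Let $F$ be given on $\cJ_{<n}$.
For $y\in BG_n$, the slice of $\cJ_{<n}$ over $y$ is the fiber of $\cJ_{<n}\to K$ over $i_n(y)$.
So the left Kan extension of $F$ to $\cJ_{\le n}$ restricts to $i_n^*E_{n-1}$ on $BG_n$.
Therefore $\Fun(\cJ_{\le n},\cC)$ is the $\infty$-category of triples consisting of $F$, an object $F_n\in\cC^{BG_n}$ and a map $i_n^*E_{n-1}\to F_n$.

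Passing to the cofiber $W_n$ of this map, the last two data are equivalent to $W_n$ and a map $\Sigma^{-1}W_n\to i_n^*E_{n-1}$.
By adjunction, this is a map $\Sigma^{-1}i_{n!}W_n\to E_{n-1}$.
Passing to the cofiber once more, it is a map $E_{n-1}\to E'$ together with an equivalence $E'/E_{n-1}\simeq i_{n!}W_n$.
By construction, $E'$ is the pushout of
\[ E_{n-1}\longleftarrow i_{n!}i_n^*E_{n-1}\longrightarrow i_{n!}F_n. \]
A join $A\star B$ is the double mapping cylinder of $A\leftarrow A\times B\to B$, so this pushout is $E_n$.
By induction we obtain the asserted description for each $\cJ_{\le n}$.
Now take the limit over $n$ and apply Theorem~\ref{thm:join}.
\end{proof}

\section{The cyclic family}

A morphism $m\to n$ of the paracyclic category $\Lambda_\infty$ is a monotone map $f\colon\bZ\to\bZ$ with $f(x+m+1)=f(x)+n+1$.
For $1\le N<\infty$, the category $\Lambda_N$ is obtained by identifying $f$ with $f+N(n+1)$, and $\Lambda=\Lambda_1$.
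These crossed simplicial groups have dimension one.
They are isomorphic to their opposites by functors which are the identity on objects, so covariant and contravariant diagrams may be interchanged; see \cite{War26}.
The space $|\Lambda_\infty|$ is contractible, and $|\Lambda_N|\simeq B\bT$ for finite $N$ \cite{Con83}, \cite[Appendix~B]{NS18}.

Let $N$ be finite.
By Lemma~\ref{lem:circles}, the map $i_n\colon BC_{N(n+1)}\to B\bT$ is a fibration in circles over a simply connected base.
It is therefore the Borel construction of the circle on which $\bT$ acts with some weight $w$, and its total space has fundamental group $\bZ/w$.
Hence $w=\pm N(n+1)$.
Inversion of the circle changes the sign, so
\begin{equation}\label{eq:weight}
Y_n\simeq\bT/C_{N(n+1)}\quad\text{as a $\bT$-space.}
\end{equation}
For $N=1$, Corollary~\ref{cor:induced} is thus the description of cyclic objects given in the introduction.

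\subsection{Constructible sheaves}
Let $U=\bC^{n+1}\setminus\{0\}$, with the strata
\[ U_i=\{a_0=\dots=a_{i-1}=0,\ a_i\ne0\}\qquad(0\le i\le n). \]
The stratum $U_i$ has complex codimension $i$.
For finite $N$ we let $\bC^\times$ act on $a_i$ with weight $N(i+1)$ and put
\[ \bP_{N,n}=[U/\bC^\times]=\bP(N,2N,\dots,(n+1)N). \]
We also put $\bP_{\infty,n}=U$.
Constructible sheaves on the stack are defined by descent, as the limit of the $\infty$-categories $\Cons((\bC^\times)^p\times U;\cC)$ over $p\in\Delta$.

For $N=1$, a point of $U$ is a nonzero polynomial $a_0z+\dots+a_nz^{n+1}$.
The group rescales $z$, and the strata record the ramification index at the origin.

We use the exodromy theorem \cite[Theorem~A.9.3]{HA}, \cite{PT22}.
For a conically stratified manifold $M$ with finitely many strata and a compactly generated $\cC$, it gives a natural equivalence $\Cons(M;\cC)\simeq\Fun(\Exit(M),\cC)$, where $\Exit(M)$ is the $\infty$-category of exit paths.

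For $\cC=D(k)$ we use the middle perversity \cite{BBD82}, shifted so that local systems on the open stratum lie in degree zero.
Thus ${}^pD^{\le0}$ consists of the sheaves whose stalks along $U_i$ have no cohomology above degree $i$.
No finiteness is imposed on stalks.

\begin{theorem}\label{thm:sheaves}
Let $1\le N\le\infty$ and let $\cC$ be a compactly generated stable $\infty$-category. There are equivalences
\[ \Fun((\Lambda_N)_{\le n},\cC)\simeq\Cons(\bP_{N,n};\cC), \]
compatible with restriction as $n$ varies.
The sheaf attached to $X$ has stalk $\Tot_iX$ along $U_i$, and constant functors correspond to constant sheaves.
For $\cC=D(k)$, the pointwise $t$-structure corresponds to the perverse one.
In particular, functors from $(\Lambda_N)_{\le n}$ to $k$-modules correspond to perverse sheaves.
\end{theorem}

\begin{proof}
A point $x\in U_j$ has a conical neighborhood $V=B\times\bC^j$.
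Here $B$ is a ball in $U_j$ and $\bC^j$ has the coordinates $a_0,\dots,a_{j-1}$.
For $i<j$, the space of exit paths from $x$ into $U_i$ is equivalent to $V\cap U_i$, see \cite[Section~3.3]{AFR19}.
The inclusion $V\cap U_i\to U_i$ is a homotopy equivalence, since $a_i$ maps both spaces to $\bC^\times$ by homotopy equivalences.
So the space of exit paths from $x$ to a given point of $U_i$ is contractible.
This means that the natural functor
\[ \Exit(U)\to U_n\star\dots\star U_1\star U_0 \]
is an equivalence.

By naturality this equivalence is $\bC^\times$-equivariant.
The stratum $U_i$ is equivariantly equivalent to a circle of weight $N(i+1)$.
By \eqref{eq:weight}, the homotopy orbits of $\Exit(U)$ are therefore $(\cJ_{\Lambda_N})_{\le n}^\op$.
For $N=\infty$ there is no group, and the same conclusion follows from Lemma~\ref{lem:circles}.
Exodromy and descent give
\[ \Cons(\bP_{N,n};\cC)\simeq\Fun\bigl((\cJ_{\Lambda_N})_{\le n}^\op,\cC\bigr). \]
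The dual of Theorem~\ref{thm:join} identifies the right side with $\Fun((\Lambda_N)_{\le n},\cC)$ by means of $\Tot$.
This gives the equivalence and the stalks.
Constant functors are preserved because the posets $\cF_i$ are contractible.
Restriction to smaller $n$ corresponds to restriction to the locus $a_n=0$.

Now let $\cC=D(k)$, graded cohomologically.
By the dual of Proposition~\ref{prop:skeleta}, $X^i$ is a sum of copies of the normalized objects $N^0,\dots,N^i$, each of which occurs.
There are fiber sequences
\[ \Sigma^{-i}N^i\to\Tot_iX\to\Tot_{i-1}X. \]
Hence all $X^i$ lie in $D^{\le0}$ if and only if all $N^i$ do.
This holds if and only if $\Tot_iX\in D^{\le i}$ for all $i$, which is the condition defining ${}^pD^{\le0}$.
A $t$-structure is determined by this half.
\end{proof}

In the limit over $n$, cocyclic objects are the constructible sheaves on $\bP(1,2,3,\dots)$.
By self-duality, so are cyclic objects.

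\begin{corollary}
There is a ring isomorphism $H^*(|\Lambda_{\le n}|;\bZ)\cong\bZ[u]/((n+1)!\,u^{n+1})$ with $u$ of degree two.
\end{corollary}

\begin{proof}
The left side is the graded endomorphism ring of the constant functor.
By Theorem~\ref{thm:sheaves} it is the $\bT$-equivariant cohomology of $S^{2n+1}$ with weights $1,\dots,n+1$.
The Gysin sequence computes this as the quotient of $\bZ[u]$ by the Euler class.
\end{proof}

\subsection{Edgewise subdivision}\label{sec:edgewise}
Fix a prime $p$ and write $n'=p(n+1)-1$.
The edgewise subdivision $\sd_p\colon\Lambda_p\to\Lambda$ sends $n$ to $n'$ and leaves the maps $f\colon\bZ\to\bZ$ unchanged.
It sends a face $T\subseteq\bZ/(n+1)$ to its preimage in $\bZ/p(n+1)$, and it preserves surjections.
So it induces a functor $s_p\colon\cQ_{\Lambda_p}\to\cQ_\Lambda$ and compatible maps on the posets of partial maps.
For a cyclic object $X$ we obtain a natural transformation
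\begin{equation}\label{eq:sd}
\Sk(X\circ\sd_p)\to(\Sk X)\circ s_p .
\end{equation}

\begin{proposition}\label{prop:edgewise}
The functor $s_p$ induces a fully faithful functor $\cJ_{\Lambda_p}\to\cJ_\Lambda$ whose image consists of the objects $n'$.
At each object $n$, the cofiber of \eqref{eq:sd} is a finite extension of objects induced from the trivial group to $C_p\subseteq\Aut(n)$.
In particular, for $\cC=\Sp$,
\[ \bigl(\sk_n(X\circ\sd_p)\bigr)^{tC_p}\simeq(\sk_{n'}X)^{tC_p}. \]
\end{proposition}

\begin{proof}
The functor $s_p$ is compatible with the functors $q$ of Construction~\ref{con:q} and with the map $|\sd_p|\colon B\bT\to B\bT$.
Let $d$ be the degree of the latter on $\pi_2$.
Since $\sd_p$ is bijective on the automorphism groups $C_{p(n+1)}$, and these embed in $\bT$ on both sides by \eqref{eq:weight}, the integer $d$ is prime to $p(n+1)$ for every $n$.
So $d=\pm1$, and the first claim follows from the description of the mapping spaces of the Milnor join.

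At the object $n$, the map \eqref{eq:sd} is induced by the inclusion of the fixed poset $(\cF_{n'})^{C_p}$ in $\cF_{n'}$.
Filter both colimits by the length of chains.
The $i$-th quotient of the cofiber is the sum of the objects $\Sigma^iX(T_i)$ over the chains $T_0\subsetneq\dots\subsetneq T_i$ which are not contained in the fixed poset.
The group $C_p$ permutes these chains freely.
Finally, the Tate construction vanishes on induced objects.
\end{proof}

\begin{remark}
The strata $U_{n'}$ are exactly those which meet the fixed locus of $C_p\subseteq\bC^\times$, and this locus is $\bP(p,2p,3p,\dots)$.
So Proposition~\ref{prop:edgewise} describes edgewise subdivision, modulo induced objects, as restriction to the fixed locus.
This is the form that Smith theory takes for sheaves \cite{Tre19}.

If $X$ is the cyclic bar construction of a ring spectrum, then Nikolaus and Scholze \cite[Section~III.2]{NS18} obtain the cyclotomic Frobenius from a map $X\to(X\circ\sd_p)^{tC_p}$.
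Skeleta are finite colimits and commute with the Tate construction.
Hence this map yields maps $\sk_nX\to(\sk_{p(n+1)-1}X)^{tC_p}$ on the individual skeleta.
\end{remark}

\end{document}
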